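\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem*{hypV}{Hypothesis (V)}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[Lemma]{Remark}
\newtheorem*{question}{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\df}{def}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
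\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}

\title{An asymptotic formula for the number of fields generated by points on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C/\Q$ be a curve of genus $g\ge2$, superelliptic or not, and let $n>18(g-1)$ be a multiple of its index. Assuming Vojta's height inequality with truncated counting function, we show that the number of degree $n$ fields of discriminant at most $X$ generated by points on $C$ is asymptotic to $c\,X^{(n-g+1)/(2n+2g-2)}$, and that almost all of them have Galois group $S_n$. The constant $c$ is an explicit sum of Euler products, indexed by the line bundles of degree $n$ on $C$. For $n$ sufficiently large we prove the lower bound, with the same constant, unconditionally.
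\end{abstract}

\maketitle

\section{Introduction}

Let $C/\Q$ be a smooth projective geometrically integral curve of genus $g\geq 2$. By Faltings' theorem \cite{Faltings}, it has finitely many points over any one number field. When the field varies and only its degree $n$ is fixed, $C$ may have infinitely many points, and these must be spread over infinitely many fields. Mazur and Rubin \cite{MR} proposed the study of this collection of fields in their work on Diophantine stability. The basic quantitative problem is to find its size.

Counting fields up to isomorphism, put
\[N_{n,C}(X)=\#\{\Q(P): P\in C(\overline\Q),\ [\Q(P):\Q]=n,\ |\Disc\Q(P)|\le X\},\]
and let $N_{n,C}(X,S_n)$ count those fields whose Galois closure has group $S_n$.

Lemke Oliver and Thorne \cite{LOT} considered the analogous problem for elliptic curves, and bounded $N_{n,C}(X,S_n)$ below by a power of $X$ whose exponent tends to $1/4$ as $n\to\infty$. Keyes \cite{Keyes} did the same for hyperelliptic curves. For a superelliptic curve
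\begin{equation}\label{eq:sec}
C\colon y^m=f(x),\qquad \deg f=d\ge m,
\end{equation}
Beneish and Keyes \cite[Theorem 1]{BK} proved that $N_{n,C}(X)\gg X^{\delta_n}$ for all large multiples $n$ of $\gcd(m,d)$, where $\delta_n\to1/m^2$. In the opposite direction, the $abc$ conjecture has been used to obtain upper bounds for the fields coming from a single map to $\P^1$, by Granville \cite{Granville} for hyperelliptic maps and by Khawaja and Siksek \cite{KS2} more generally.

In this paper we replace the lower bound of Beneish and Keyes by an asymptotic formula. To describe it, set
\[\ell=n-g+1,\qquad \nu=n+g-1,\qquad \alpha=\frac{\ell}{2\nu}=\frac{n-g+1}{2n+2g-2}.\]
Let $L$ be a line bundle of degree $n>2g$ on $C$, and identify $H^0(C,L)$ with $\Q^\ell$. The sections with a multiple zero are cut out by a discriminant form $\Delta_L$ of degree $2\nu$. For a place $v$ and $s\in\Q_v^\ell$ with $\Delta_L(s)\neq0$, the zero scheme of $s$ is the spectrum of an \'etale $\Q_v$-algebra. If $v=p$, let $D_p(s)$ be the power of $p$ generating the discriminant of its maximal order, and put $D_\infty(s)=1$. Define
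\begin{equation}\label{eq:constant}
\begin{gathered}
F_v(s)=D_v(s)\,|\Delta_L(s)|_v,\qquad
\tau_v(L)=\int_{\Q_v^{\ell-1}}F_v(1,u)^{-\alpha}\,du,\\
c(L)=\frac{\tau_\infty(L)}{\ell}\prod_p\Big(1-\frac1p\Big)\tau_p(L),\qquad
c_{n,C}=\frac1{\#\Aut(C)}\sum_{\deg L=n}c(L).
\end{gathered}
\end{equation}
Line bundles and automorphisms are those defined over $\Q$. Almost all of the Euler factors are at least $1-p^{-\ell}$ (see Lemma \ref{lem:truncate}), so $c(L)$ is well defined in $(0,\infty]$. By the product formula it does not depend on the basis or on the scaling of $\Delta_L$.

The upper bound in our formula rests on the following case of Vojta's general $abc$ conjecture \cite[Conjecture 2.3]{Vojta}.

\begin{hypV}
Let $W/\Q$ be a smooth projective variety, $E$ a simple normal crossings divisor on $W$, $h_W$ an ample height, and $\epsilon>0$. Fix a model of $(W,E)$ outside a finite set $S'$ of primes. Then for all $w\in W(\Q)$ outside a proper closed subset,
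\[h_{K_W+E}(w)\le\sum_{p\notin S',\ (w\bmod p)\in E}\log p+\epsilon h_W(w)+O(1).\]
\end{hypV}

Two proofs of Vojta's conjecture were announced in December 2026; see the introduction to \cite{Blowups}. We have not checked them, and so we keep (V) as a stated hypothesis.

\begin{theorem}\label{thm:main}
Assume \textup{(V)}. Let $C/\Q$ be a curve of genus $g\ge2$, and let $n>18(g-1)$ be divisible by the index of $C$. Then $0<c_{n,C}<\infty$, and as $X\to\infty$,
\[N_{n,C}(X)\sim N_{n,C}(X,S_n)\sim c_{n,C}\,X^{\frac{n-g+1}{2n+2g-2}}.\]
\end{theorem}

\begin{remark}
Some features of Theorem \ref{thm:main} deserve comment.
\begin{enumerate}[(i)]
\item If the index does not divide $n$, there are no points of degree $n$. The index of \eqref{eq:sec} divides $\gcd(m,d)$. Thus points of a large degree not divisible by $\gcd(m,d)$ either do not exist or obey the same law as the others. This answers the question on their abundance in \cite[\S7]{BK} when $n>18(g-1)$, up to the determination of the index.
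\item The sum defining $c_{n,C}$ has infinitely many terms exactly when the Jacobian $J$ of $C$ has positive rank. It has the shape proposed by Batyrev and Tschinkel \cite{BT} for rational points on a fibration, with one constant of Peyre's type \cite{Peyre} for each fiber of $\Sym^nC\to\Pic^nC$.
\item There are $\gg X^{1/2+1/n}$ fields of degree $n$ with group $S_n$ and discriminant at most $X$ \cite{BSW}. Since $\alpha<1/2$, those generated by points on $C$ have density zero, as conjectured by Khawaja and Siksek \cite{KS1}.
\end{enumerate}
\end{remark}

The proof is organized around the \emph{defect} of a point, which measures how far the discriminant of its field falls below the largest value allowed by its height. Points of bounded defect lie in finitely many linear systems and give the main term. The main work is a bound for the points of large defect which loses no factor $X^\epsilon$ and holds for all linear systems at once (Proposition \ref{prop:tail}). This one estimate serves as the squarefree sieve for the forms $\Delta_L$, and it proves the convergence of the integrals, products and sum in \eqref{eq:constant}.

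For larger $n$, the lower bound needs no hypothesis, even with its exact constant.

\begin{theorem}\label{thm:lower}
Let $C/\Q$ have genus $g\ge2$, and suppose $\Q(C)=\Q(x,y)$ with $x,y$ of degree at most $d$, as is the case for \eqref{eq:sec}. If $n\ge(8d+9)^6$ is divisible by the index of $C$, then unconditionally
\[\liminf_{X\to\infty}X^{-\alpha}N_{n,C}(X,S_n)\ge c_{n,C}.\]
\end{theorem}

The plan of the paper is the following. Section \ref{sec:param} introduces the defect and parametrizes the points of degree $n$. In Section \ref{sec:short} we bound the number of short vectors in a tangent lattice attached to each point, and in Section \ref{sec:vojta} we use (V) to turn this into a bound for the number of points. Section \ref{sec:tail} removes the $\epsilon$ from that bound. Theorems \ref{thm:main} and \ref{thm:lower} are proved in Section \ref{sec:asymp}, and Section \ref{sec:open} records what is left open.

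Throughout, $\kappa=2g-2$ and $n>9\kappa$ is divisible by the index of $C$. Implied constants may depend on $C$, $n$, $\epsilon$, and fixed choices of models and metrics.

\section{The parametrization by linear systems}\label{sec:param}

Let $\cP$ be the set of closed points of degree $n$ on $C$. We view it as a set of rational points of $\Sigma=\Sym^nC$. Let $\Delta\subset\Sigma$ be the locus of nonreduced divisors. It is the discriminant of the universal divisor $I\subset\Sigma\times C$, which is finite and flat over $\Sigma$. Fix a finite set $S$ of places, containing $\infty$, outside which $C$ has good reduction and the finitely many auxiliary objects of this section spread out.

\subsection{The defect}
A metrized line bundle on the ring of integers of a number field $K$ is an invertible $\cO_K$-module $M$ with a conjugation invariant family of norms $|\cdot|_\sigma$, one for each embedding $\sigma\colon K\to\C$. Its degree is $\log[M:\cO_Ku]-\sum_\sigma\log|u|_\sigma$ for any nonzero $u\in M$.

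Extend the canonical bundle $\omega$ to a metrized line bundle on a proper model of $C$ over $\Z$. For $P\in\cP$ with residue field $K$, let $M_P$ be its pullback to $\cO_K$, and put
\[h(P)=\frac{\deg M_P}{\kappa},\qquad H(P)=e^{h(P)},\qquad D_P=|\Disc K|,\qquad\gamma(P)=\tfrac12\log D_P.\]
We scale the metric so that $h\ge1$ on $\cP$.

\begin{Definition}
The \textbf{defect} of $P\in\cP$ is $\df(P)=\nu h(P)-\gamma(P)$.
\end{Definition}

Let $R_P$ be the coordinate ring of the closure of $P$ in the smooth model of $C$ over $\Z[1/S]$, and let $k(P)=[\cO_K[1/S]:R_P]$. For $v\in S$ let $\lambda_v\ge0$ be a local Weil function for $\Delta$ on $\Sigma(\Q_v)$.

\begin{Lemma}\label{lem:defect}
There is a height $h_\Theta\ge0$ on $\Pic^nC$, attached to an ample $\Q$-line bundle, such that for $P\in\cP$,
\[\df(P)=h_\Theta(\cO(P))+\log k(P)+\frac12\sum_{v\in S}\lambda_v(P)+O(1).\]
In particular the defect is bounded below, and points of bounded defect lie in finitely many linear systems.
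\end{Lemma}

\begin{proof}
The function $h$ is a Weil height on $\Sigma$ for the $\Q$-line bundle $\frac1\kappa\Nm_{I/\Sigma}(\omega)$. Its numerical class $\mathsf x$ is that of the locus of divisors containing a given point. By \cite[Ch.~VIII, \S5]{ACGH}, the class of $\Delta$ is $2\nu\mathsf x-2\theta$, where $\theta$ is the pullback of the theta class. Since $\Sigma\to\Pic^nC$ is geometrically a projective bundle, $\frac\nu\kappa\Nm(\omega)-\frac12\Delta$ is the pullback of an ample $\Q$-line bundle $\Theta$. Hence $\nu h=h_\Theta+\frac12h_\Delta+O(1)$.

The contribution of the primes outside $S$ to $h_\Delta(P)$ is the logarithm of the discriminant of $R_P$. The $S$-part of $D_P$ is bounded. Therefore $h_\Delta(P)=\log D_P+2\log k(P)+\sum_{v\in S}\lambda_v(P)+O(1)$.
\end{proof}

\subsection{Uniformity in the line bundle}
Write $P_s$ for the divisor of a nonzero section $s$ of a line bundle $L$ of degree $n$.

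\begin{Lemma}\label{lem:uniform}
For each $L$ there are a lattice $\Lambda_L\subset H^0(C,L)$ and a Euclidean norm $\|\cdot\|=\|\cdot\|_\infty$ on $\Lambda_L\otimes\R$ with the following properties. Here $\|\cdot\|_p$ is the norm defined by $\Lambda_L\otimes\Z_p$, and all constants are independent of $L$.
\begin{enumerate}[(i)]
\item If $s\in\Lambda_L$ is primitive and $P_s\in\cP$, then $H(P_s)\asymp\|s\|$.
\item $\Lambda_L$ has a basis of vectors of norm at most $\exp(O(1+h_\Theta(L)))$.
\item For $v\in S$ and nonzero $s,s'\in\Lambda_L\otimes\Q_v$, we have $e^{-\lambda_v(P_{s'})}\ll e^{-\lambda_v(P_s)}+\|s-s'\|_v/\|s\|_v$.
\item If $s$ is primitive, $P_s,P_{s'}\in\cP$, and $s'\equiv s\pmod{k(P_s)^2\Lambda_L}$, then $k(P_s)\mid k(P_{s'})$.
\item For each prime $p$ larger than a constant, there is a class in $\Lambda_L/p\Lambda_L$ all of whose members $s$ have $P_s\in\cP$.
\end{enumerate}
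\end{Lemma}

\begin{proof}
We first put all $L$ into one family. Over a number field of some degree $N$ in which $C$ has a point, there is a Poincar\'e bundle on $C\times J$. Its norm down to $\Q$ is a line bundle on $C\times J$ whose fiber at $a\in J$ has class $Na$. The group $J(\Q)/NJ(\Q)$ is finite. Twisting by finitely many line bundles of degree $n$, we obtain a finite union $\mathcal B$ of copies of $J$ and a line bundle $\mathcal L$ on $C\times\mathcal B$, such that $\mathcal B\to\Pic^nC$ is finite and each $L$ is $\mathcal L_b$ for some $b\in\mathcal B(\Q)$. Every Weil height of $b$ is $O(1+h_\Theta(L))$.

The pushforward $\mathcal V$ of $\mathcal L$ to $\mathcal B$ is a vector bundle of rank $\ell$ with fibers $H^0(C,\mathcal L_b)$. Extend it to a metrized vector bundle on a projective model of $\mathcal B$ over $\Z$, and let $\Lambda_L$ be its fiber at $b$. For $p\notin S$, the module $\Lambda_L\otimes\Z_p$ consists of the sections of $L$ on the smooth model over $\Z_p$.

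On the bundle of lines in $\mathcal V$, the classes of $\Nm(\omega)$ and $\Delta$ are $\cO(\kappa)$ and $\cO(2\nu)$, up to line bundles from $\mathcal B$. The first fact gives (i), once the norm on $\Lambda_L$ has been multiplied by a suitable factor $\exp(O(1+h_\Theta(L)))$. The second shows that $e^{-\lambda_v(P_s)}$ is comparable, on the unit sphere, to the absolute value of a form of degree $2\nu$ in $s$. These forms are uniformly bounded because $\mathcal B(\Q_v)$ is compact, which gives (iii). Some twist of $\mathcal V$ by a line bundle is globally generated. Evaluating generators at $b$ gives $\ell$ independent vectors, and hence a basis, as in (ii).

For (iv), put $k=k(P_s)$ and $R=R_{P_s}$. The rings containing $R$ with index $k$ are the $k^{-1}\mathfrak a$, where $kR\subset\mathfrak a\subset R$ is a subgroup with $[\mathfrak a:kR]=k$ and $\mathfrak a^2\subset k\mathfrak a$. The existence of such an $\mathfrak a$ depends only on the ring $R/k^2R$, which depends only on $s$ modulo $k^2$.

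For (v), the Riemann hypothesis for the unramified $L$-functions of $C_{\F_p}$ shows that each divisor class of degree $n$ contains $p^n/(n\,\#J(\F_p))+O(p^{n/2})$ closed points. Since $n>2g$, this is positive for large $p$. A section whose divisor modulo $p$ is a closed point has $P_s\in\cP$.
\end{proof}

\section{Short tangent vectors}\label{sec:short}

Let $K$ be a field of degree $n$ with different $\mathfrak d$, and put $\gamma=\frac12\log|\Disc K|$. A metrized line bundle $M$ on $\cO_K$ is a lattice of rank $n$ with norm $\|u\|=\max_\sigma|u|_\sigma$. Write its successive minima as $e^{-\mu_1}\le\dots\le e^{-\mu_n}$, and set $h^0(M)=\sum_i\max(\mu_i,0)$. For $t\ge1$, there are $O(t^ne^{h^0(M)})$ vectors of norm at most $t$. The definition of the degree, Minkowski's second theorem, and transference for the trace pairing give
\begin{equation}\label{eq:minima}
\mu_1\le\frac{\deg M}{n},\qquad\sum_i\mu_i=\deg M-\gamma+O(1),\qquad\mu_i(\mathfrak d^{-1}M^{-1})=-\mu_{n+1-i}(M)+O(1).
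\end{equation}

For $P\in\cP$ the tangent space $T_P\Sigma$ is the $K$-line $T_C|_P$. It contains the lattice
\[\Gamma_P=\mathfrak d^{-1}M_P^{-1},\qquad\deg\Gamma_P=2\gamma(P)-\kappa h(P).\]
Put $\vartheta=4\kappa/(5n-6\kappa)$. Since $n>8\kappa$, we have
\begin{equation}\label{eq:room}
1-\vartheta>1-\frac\kappa\nu=2\alpha.
\end{equation}

\begin{Proposition}\label{prop:short}
Let $\epsilon>0$. If $P\in\cP$ satisfies $\deg\Gamma_P\ge-\epsilon h(P)$, then
\[h^0(\Gamma_P)\le(\ell+\epsilon)h(P)-(1-\vartheta)\df(P)+O(1).\]
\end{Proposition}

\begin{proof}
We drop $P$ from the notation. By \eqref{eq:minima},
\begin{equation}\label{eq:RR}
h^0(\Gamma)=h^0(M)-\kappa h+\gamma+O(1)=\ell h-\df+h^0(M)+O(1).
\end{equation}
Write $\mu_i=\mu_i(M)$, and let $j$ be the number of $i$ with $\mu_i\ge0$. Choose independent $u_1,\dots,u_j\in M$ with $\|u_i\|=e^{-\mu_i}$. If $j=0$, the claim follows from \eqref{eq:RR}.

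\subsubsection*{Case (i): $j>n/2$}
A nonzero $\Q$-linear functional on $M^{\otimes2}\otimes\Q$ defines a nondegenerate bilinear form on $M\otimes\Q$. Such a form has no totally isotropic subspace of dimension $j$. So the products $u_iu_{i'}$, which have norm at most $1$, span $M^{\otimes2}\otimes\Q$. By \eqref{eq:minima} we get $\gamma\le2\kappa h+O(1)$. Hence $\df\ge(n-\frac32\kappa)h-O(1)$, and so $\frac12\kappa h\le\vartheta\df+O(1)$.

By \eqref{eq:minima} again, at least $j$ of the $\mu_i(\Gamma)$ are at most $O(1)$, and the rest are at most $\frac1n\deg\Gamma$. This gives a Clifford inequality (compare \cite{Groenewegen}):
\[h^0(\Gamma)\le\tfrac12\max(\deg\Gamma,0)+O(1)\le\gamma-\tfrac12\kappa h+\epsilon h+O(1).\]
Since $\gamma-\frac12\kappa h=\ell h-\df+\frac12\kappa h$, the claim follows.

\subsubsection*{Case (ii): $1\le j\le n/2$}
There is a finite set of line bundles $A$ of degree $\nu$ on $C_{\overline\Q}$ such that every effective divisor $P$ of degree $n$ has $H^0(A(-P))=0$ for one of them. Indeed, a general line bundle of degree $g-1$ has no sections, the condition is open in $P$, and $\Sigma$ is noetherian. We may therefore treat $A$ as fixed.

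Let $r=\lceil n/\kappa\rceil-1$, and put $A_i=A\otimes\omega^{-i}$ for $0\le i\le r$. Then $\dim H^0(A_i)\ge n-i\kappa\ge1$. Since $\omega$ has a nonzero section, $H^0(A_i)$ injects into $H^0(P_{\overline\Q},A_i)$. Fix a basis of each $H^0(A_i)$, and a nonzero $a_r\in H^0(A_r)$. Discarding finitely many $P$, we may assume that $a_r$ vanishes nowhere on $P$.

We now build a basis of the $n$-dimensional space $H^0(P_{\overline\Q},A)$ and give each member a weight. Begin with the $j$ independent vectors $u_1^{r-1}u_ia_r$, of weight $r\mu_i$. Then, for $i=r,r-1,\dots,0$ in turn, adjoin as many vectors $u_1^ia$ as possible, with $a$ in the fixed basis of $H^0(A_i)$, and give them weight $i\mu_1$. By the end of stage $i$, at least $n-j-i\kappa$ vectors have been adjoined, so we finish with a basis. A member of weight $w'$ has norm $O(e^{-w'})$ at every archimedean place. The total weight $w$ satisfies
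\[w\ge r\,h^0(M)+\mu_1\sum_{i\ge1}\max(n-j-i\kappa,0)\ge\frac{n-\kappa}{\kappa}h^0(M)+\mu_1\frac{(n-j)(n-j-\kappa)}{2\kappa}.\]
Here $(n-j)\mu_1\ge j\mu_1\ge h^0(M)$ and $n-j-\kappa\ge n/2-\kappa$. Hence $w\ge h^0(M)/\vartheta$.

Evaluate this basis at the $n$ geometric points $P_\sigma$ of $P$ and take the determinant. The result is a nonzero element of $\bigotimes_\sigma A|_{P_\sigma}$, of norm $O(e^{-w})$ at each archimedean place. Let $F$ be a number field over which $A$ and the chosen sections are defined. At all finite places $v$ of $F$ outside a fixed finite set, the basis lies in a free module of rank one over $\cO_K\otimes\cO_{F,v}$, so the determinant is divisible by $\sqrt{D_P}$. At the remaining finite places the determinant is bounded and $|D_P|_v\gg1$. The product formula gives
\[\gamma+w\le\sum_\sigma h_A(P_\sigma)+O(1)\le(\nu+\epsilon)h+O(1),\]
where $h_A$ is an absolute Weil height. The last step holds because heights on a curve are asymptotically proportional to degrees. Thus $h^0(M)\le\vartheta\df+\epsilon h+O(1)$, and \eqref{eq:RR} completes the proof.
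\end{proof}

\section{Consequences of Vojta's inequality}\label{sec:vojta}

In this section we assume (V), and show that a set of points cannot be much larger than the number of short vectors in their lattices $\Gamma_P$. The idea that Vojta's conjecture limits the number of rational points by making them repel one another is due to McKinnon \cite{McKinnon}. We also borrow the use of many points at once from Caporaso, Harris and Mazur \cite{CHM}, and that of an auxiliary prime from Heath-Brown \cite{HB}.

Consider points $w=(P_1,\dots,P_r,z_1,\dots,z_{r'})$ with $P_i\in\cP$ and $z_i\in\P^1(\Q)$. Let $h(w)$ be the sum of the heights of the coordinates. The tangent space of $\Sigma^r\times(\P^1)^{r'}$ at $w$ contains the lattice
\[\Gamma_w=\bigoplus_i\Gamma_{P_i}\oplus\bigoplus_iz_i^*T_{\P^1_\Z}.\]
We give it the Euclidean norm formed from the $|\cdot|_\sigma$ and the Fubini--Study metric.

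\begin{Lemma}\label{lem:covol}
Let $W_0\subset\Sigma^r\times(\P^1)^{r'}$ be an irreducible closed subvariety, and let $\epsilon>0$. For all points $w\in W_0$ as above, outside a proper closed subset of $W_0$,
\[\log\covol(\Gamma_w\cap T_wW_0)\le\epsilon h(w)+O(1).\]
\end{Lemma}

\begin{proof}
We may assume that such points are dense, so that $W_0$ is geometrically irreducible. Choose a resolution $W\to W_0$ on which the preimages of the $r$ copies of $\Delta$ lie in a simple normal crossings divisor $E$. We consider only $w\notin E$ in an open set where the resolution is an isomorphism and $h_W(w)\ll1+h(w)$.

Put $\mathcal T=T_W(-\log E)$. For a component $E_1=\{t_1=0\}$ of $E$, the residue along $E_1$ is a nowhere vanishing section $\varrho=t_1\partial/\partial t_1$ of $\mathcal T|_{E_1}$. It maps to zero in $T_W|_{E_1}$, so it is killed by the differentials of the coordinates $z_i\colon W\to\P^1$.

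Now fix one of the coordinates $W\to\Sigma$. The universal divisor gives a finite \'etale cover of $W\setminus E$. Let $\pi\colon\widetilde W\to W$ be the normalization of $W$ in this cover, and let $\phi\colon\widetilde W\to C$ be the natural morphism. Away from $E$, the differential of $\phi$ is a map
\[\psi\colon\pi^*\mathcal T\longrightarrow\phi^*T_C,\]
whose fiber over $w$ is the differential $T_wW\to T_{P_i}\Sigma$. Near a general point above $E_1$, the map $\pi$ is given analytically by $t_1=t^e$, so that $t_1\partial/\partial t_1=e^{-1}t\,\partial/\partial t$. Hence $\psi$ extends in codimension one, and by normality to all of $\widetilde W$. Moreover it kills $\varrho$ at every point above $E_1$.

These facts remain true on models outside a finite set $S'$ of primes. Extend $\mathcal T$ to a metrized vector bundle on a model over $\Z$. The lattice $w^*\mathcal T$ has logarithmic covolume $h_{K_W+E}(w)+O(1)$. For each $p\notin S'$ at which $w$ meets $E$, choose a component through $w\bmod p$, lift $\varrho(w\bmod p)$ to $\xi_p\in w^*\mathcal T$, and adjoin $\xi_p/p$ to the lattice. This divides the covolume by $p$. By (V), the resulting lattice $\Gamma'$ has $\log\covol\Gamma'\le\epsilon h(w)+O(1)$.

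At a prime outside $S'$, the lattice $w^*\mathcal T$ maps into $\Gamma_w$. Locally at $p$, the image of $\xi_p$ in $z_i^*T_{\P^1}$ is divisible by $p$, and its image in $M_{P_i}^{-1}$ is divisible by every prime $\mathfrak p\mid p$. Since $\mathfrak d\prod_{\mathfrak p\mid p}\mathfrak p\subset p\cO_K$, the vector $\xi_p/p$ also maps into $\Gamma_w$ at $p$. At the primes of $S'$ and at infinity, all the differentials above are bounded, because $W$ and $\widetilde W$ are projective. So a fixed multiple of $\Gamma'$ maps into $\Gamma_w\cap T_wW_0$ by an injection of bounded norm. The two lattices have the same rank, and the lemma follows.
\end{proof}

\begin{Corollary}\label{cor:degree}
For each $\epsilon>0$, all but finitely many $P\in\cP$ satisfy $\deg\Gamma_P\ge-\epsilon h(P)$.
\end{Corollary}

\begin{proof}
Otherwise, apply Lemma \ref{lem:covol} with $\epsilon/2n$ to a positive-dimensional component of the closure of the exceptions. By Minkowski's theorem, infinitely many exceptions have $\mu_1(\Gamma_P)\ge-\epsilon h(P)/2n-O(1)$. By \eqref{eq:minima} these have bounded height, which contradicts Northcott's theorem.
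\end{proof}

\begin{Proposition}\label{prop:count}
Let $\epsilon>0$ and $B,R\ge1$. If every $P$ in a set $\cA\subset\cP$ satisfies $H(P)\le B$ and $h^0(\Gamma_P)\le\log R$, then $\#\cA\ll RB^\epsilon$.
\end{Proposition}

\begin{proof}
We may take $B$ large. As $h^0(\Gamma_P)\le2\gamma(P)\ll h(P)$, we may also take $R\le B^{O(1)}$. Covering $\Sigma\setminus\Delta$ by finitely many affine open sets, we may assume that $\cA$ lies in one of them, say $U$. Fix a closed embedding $x\colon U\to\A^t$, and spread it out.

Call a prime $q$ \emph{good} for $P$ if it lies outside a fixed finite set and $P\bmod q$ lies in $U$. The product of the other primes is at most $B^{O(1)}$. If $q$ is good, then $x(P)$ is $q$-integral and $\Gamma_P/q\Gamma_P$ is the tangent space to $U_{\F_q}$ at $P\bmod q$. In particular $dx$ is injective on $\Gamma_P/q\Gamma_P$.

Put $q_1=RB^{(n+1)\epsilon}$. Choose uniformly at random a prime $q\in[q_1,2q_1]$ and then a vector $a\in\{0,\dots,q-1\}^t$. For a given $P\in\cA$, only $O(1)$ choices of $q$ are not good. There are $O(RB^{n\epsilon})$ nonzero $\xi\in\Gamma_P$ with $\|\xi\|\le B^\epsilon$. None of them lies in $q\Gamma_P$, since nonzero vectors have norm at least $1/R$. So with probability at least $1/2$,
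\begin{equation}\label{eq:star}
q\text{ is good for }P,\text{ and }a\cdot dx(\xi)\not\equiv0\pmod q\text{ for all }\xi\in\Gamma_P\text{ with }0<\|\xi\|\le B^\epsilon.
\end{equation}
Hence there are $q$, $a$, an integer $0\le a_0<q$, and a subset $\cA'\subset\cA$ of size at least $\#\cA/2q$, on which \eqref{eq:star} holds and $a\cdot x(P)\equiv a_0\pmod q$. After renaming $\epsilon$, it suffices to prove that $\#\cA'=O(1)$.

Suppose instead that there is a sequence of such data with $\#\cA'\to\infty$, and hence $B\to\infty$. Fix a large integer $r$, and consider all tuples
\[w=(P_1,\dots,P_r,z_1,\dots,z_r,q,a_0,a),\qquad P_i\in\cA',\quad qz_i=a\cdot x(P_i)-a_0,\]
arising from the sequence. Some coordinate of $x$ takes unboundedly many values on the sets $\cA'$. Applying it to $P_1,\dots,P_r$ gives arbitrarily large grids in $\A^r$, whose union is Zariski dense. So the closure of the set of tuples has an irreducible component $W_0$ of dimension at least $r$. Since $h(w)\ll_r\log B$, Lemma \ref{lem:covol} gives tuples $w\in W_0$, with $B$ arbitrarily large, for which $\Gamma=\Gamma_w\cap T_wW_0$ has covolume at most $B$.

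Let $\Gamma_0$ be the kernel of the projection of $\Gamma$ to the last $t+2$ coordinates. Nonzero vectors in the image have norm at least $B^{-c_1}$, with $c_1$ independent of $r$. Let $\xi\in\Gamma_0$ be nonzero, with components $\xi_i\in\Gamma_{P_i}$. The equations for the $z_i$ hold on $W_0$, and differentiating them gives
\[q\,dz_i(\xi)=a\cdot dx(\xi_i).\]
It follows that some $\xi_i$ is nonzero. Since $z_i$ is $q$-integral, so is $dz_i(\xi)$, and \eqref{eq:star} forces $\|\xi_i\|>B^\epsilon$. Applying Minkowski's theorem to the kernel and the image, we find
\[\covol\Gamma\gg_rB^{\epsilon(r-t-2)-c_1(t+2)}.\]
For large $r$ this contradicts $\covol\Gamma\le B$.
\end{proof}

\begin{Corollary}\label{cor:weak}
For $\epsilon>0$, $B\ge1$ and $T\in\R$,
\[\#\{P\in\cP:H(P)\le B,\ \df(P)\ge T\}\ll B^{\ell+\epsilon}e^{-(1-\vartheta)T}.\]
\end{Corollary}

\begin{proof}
The finitely many exceptions to Corollary \ref{cor:degree} have bounded defect, so they are absorbed by the implied constant. By Proposition \ref{prop:short}, the other points satisfy $0\le h^0(\Gamma_P)\le\log R$ with $R\asymp B^{\ell+\epsilon}e^{-(1-\vartheta)T}$. If there are any, then $R\ge1$ and Proposition \ref{prop:count} applies.
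\end{proof}

\section{Points of large defect}\label{sec:tail}

Corollary \ref{cor:weak} saves nothing when $T$ is small compared with $\log B$, and this is the range that decides whether there is an asymptotic formula. However, a defect of size $T$ is witnessed by real and congruence conditions of precision $e^{-O(T)}$. The density of these conditions can already be measured at height $e^{O(T)}$, where the factor $B^\epsilon$ does no harm.

\begin{Proposition}\label{prop:tail}
Assume \textup{(V)}, and let $0<\beta<1-\vartheta$. For all $B,T\ge1$,
\[\#\{P\in\cP:H(P)\le B,\ \df(P)\ge T\}\ll_\beta B^\ell e^{-\beta T}.\]
\end{Proposition}

\begin{proof}
Let $\cA$ be the set of pairs $(L,s)$ with $s\in\Lambda_L$ primitive, $P_s\in\cP$, and
\[B/2<\|s\|\le B,\qquad T\le\df(P_s)<T+1.\]
By Lemma \ref{lem:uniform}(i) and summation of geometric series, it suffices to prove the bound for $\#\cA$. Put $B_0=e^{c_2T}$, where $c_2$ is a large constant independent of $\epsilon$, to be chosen below. If $B\le B_0$, the bound follows from Corollary \ref{cor:weak} with $\epsilon$ small. Suppose then that $B>B_0$.

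By Lemma \ref{lem:defect}, each $(L,s)\in\cA$ satisfies
\begin{equation}\label{eq:small}
h_\Theta(L)\ll T,\qquad k(P_s)\ll e^T,\qquad e^{-\lambda_v(P_s)}\gg e^{-2T}\quad(v\in S).
\end{equation}
Let $q_0=\prod_{p\in S}p^{\lceil3T\rceil}$, so that $|q_0|_p\le e^{-2T}$ for the primes $p\in S$. Partition each $\Lambda_L\otimes\R$ into cubes of diameter $e^{-2T}$. For each $k\ll e^T$, choose a prime $p_k\ll T$ that does not divide $kq_0$ and is large enough for Lemma \ref{lem:uniform}(v). Let $s_{L,k}\in\Lambda_L/p_k\Lambda_L$ be the class given there.

The \emph{type} of $(L,s)\in\cA$ consists of $L$, the integer $k=k(P_s)$, the cube containing $s/B$, and the class of $s$ modulo $k^2q_0$. A \emph{companion} of this type is a pair $(L,s')$, with $s'\in\Lambda_L$ not necessarily primitive, such that $s'/B_0$ lies in the same cube and
\[s'\equiv s\pmod{k^2q_0},\qquad s'\equiv s_{L,k}\pmod{p_k}.\]
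By \eqref{eq:small} and Lemma \ref{lem:uniform}(ii), the lattice $p_kk^2q_0\Lambda_L$ has a basis of vectors of norm $e^{O(T)}$. Choose $c_2$ so that these are much shorter than $e^{-2T}B_0$. In both dilates of the cube, the number of points in a congruence class is then comparable to volume divided by covolume. Hence, for each type that occurs,
\begin{equation}\label{eq:transfer}
\#\{\text{elements of this type}\}\ll T^\ell(B/B_0)^\ell\,\#\{\text{companions of this type}\}.
\end{equation}

Let $(L,s')$ be a companion of the type of $(L,s)$. By Lemma \ref{lem:uniform}(v) we have $P_{s'}\in\cP$, and by (iv) we have $k\mid k(P_{s'})$. By (iii) and \eqref{eq:small} we have $\lambda_v(P_{s'})\ge\lambda_v(P_s)-O(1)$ for $v\in S$; at infinity we apply (iii) to $s/B$ and $s'/B_0$. Lemma \ref{lem:defect} now gives $\df(P_{s'})\ge T-O(1)$. Also $\|s'\|\le2B_0$. Writing $s'$ as $i$ times a primitive vector and using Corollary \ref{cor:weak}, we see that the number of pairs which are companions of some type is
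\[\ll\sum_{i\ge1}(B_0/i)^{\ell+\epsilon}e^{-(1-\vartheta)T}\ll B_0^{\ell+\epsilon}e^{-(1-\vartheta)T}.\]

Finally, a companion and the integer $k$ together determine the type. Since $k$ divides $k(P_{s'})\ll B_0^\nu$, each pair is a companion of $O(B_0^\epsilon)$ types. Summing \eqref{eq:transfer} gives
\[\#\cA\ll T^\ell B^\ell e^{(2c_2\epsilon-1+\vartheta)T},\]
and it remains to take $\epsilon$ small.
\end{proof}

\begin{Corollary}\label{cor:tail}
Assume \textup{(V)}. There is $\eta>0$ such that for all $X,T\ge1$,
\[\#\{P\in\cP:D_P\le X,\ \df(P)\ge T\}\ll e^{-\eta T}X^\alpha.\]
\end{Corollary}

\begin{proof}
By \eqref{eq:room} we may take $\beta=2\alpha+\eta$ in Proposition \ref{prop:tail}. A point with $D_P\le X$ and $T\le\df(P)<T+1$ has $H(P)^\nu\le X^{1/2}e^{T+1}$. Since $\ell/\nu=2\alpha$, there are $O(X^\alpha e^{-\eta T})$ such points. Now sum over $T,T+1,\dots$.
\end{proof}

\section{Asymptotics for $N_{n,C}(X)$}\label{sec:asymp}

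We first count points, and then determine how often two of them generate the same field. Hypothesis (V) is used in this section only in \S\ref{sec:proof}.

\subsection{Counting in one linear system}
We approximate the discriminant from above by height functions on $|L|=\P^{\ell-1}$.

\begin{Lemma}\label{lem:truncate}
Fix $L$. For all large $Z$ there are a function $D_Z$ on $|L|(\Q)$ and a finite constant $c_Z(L)$ with the following properties.
\begin{enumerate}[(i)]
\item For $P\in\cP\cap|L|$ we have $D_P\le D_Z(P)\asymp_{L,Z}H(P)^{2\nu}$. If $\df(P)\le T$ and $Z$ is large in terms of $L$ and $T$, then $D_Z(P)=D_P$.
\item The number of $P\in\cP\cap|L|$ with $D_Z(P)\le X$ is asymptotic to $c_Z(L)X^\alpha$. All but $o(X^\alpha)$ of them have Galois group $S_n$.
\item $c_Z(L)$ increases to $c(L)$ as $Z\to\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Use coordinates given by a basis of $\Lambda_L$. Scale $\Delta_L$ so that it is the discriminant of the universal divisor over $\P^{\ell-1}_{\Z[1/S]}$. Then $F_p(s)\le\|s\|_p^{2\nu}$ for $p\notin S$. If $P_s\in\cP$, then $D_{P_s}=\prod_vF_v(s)$ by the product formula, and
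\begin{equation}\label{eq:local}
F_p(s)=|k(P_s)|_p^2\,\|s\|_p^{2\nu}\quad(p\notin S),\qquad F_v(s)\asymp_Le^{-\lambda_v(P_s)}\|s\|_v^{2\nu}\quad(v\in S).
\end{equation}
For $Z$ larger than the primes in $S$, define
\[F_{v,Z}(s)=\begin{cases}\max\big(F_v(s),\,Z^{-2}\|s\|_v^{2\nu}\big)&\text{if }v=\infty\text{ or }v\le Z,\\ \|s\|_v^{2\nu}&\text{otherwise,}\end{cases}\]
where $F_v(s)=0$ if $\Delta_L(s)=0$. Put $D_Z(P_s)=\prod_vF_{v,Z}(s)$. Part (i) follows from \eqref{eq:local} and Lemmas \ref{lem:defect} and \ref{lem:uniform}(i).

The function $D_p(s)$ is bounded, and by Krasner's lemma it is locally constant where $\Delta_L(s)\ne0$. So $D_Z^\alpha$ is the anticanonical height on $\P^{\ell-1}$ attached to a continuous adelic metric. Schanuel's theorem for such heights \cite[\S6]{Peyre} says that the number of rational points with $D_Z^\alpha\le X^\alpha$ is asymptotic to $c_Z(L)X^\alpha$, where $c_Z(L)$ is given by \eqref{eq:constant} with $F_{v,Z}$ in place of $F_v$. Since $L$ is very ample, its generic divisor has Galois group $S_n$ \cite[Ch.~III, \S1]{ACGH}. The specializations with smaller group form a thin set, which has density zero \cite[Ch.~13]{Serre}. This proves (ii).

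The $F_{v,Z}$ decrease to $F_v$, and the Euler factor of $c_Z(L)$ at $p>Z$ is $1-p^{-\ell}$. So (iii) follows by monotone convergence.
\end{proof}

\subsection{Bounding multiplicities}
Points in one orbit of $\Aut(C)$ generate the same field. For points of bounded defect the converse holds, by an arithmetic form of Castelnuovo's argument.

\begin{Lemma}\label{lem:rigid}
Fix $T$. With finitely many exceptions, any two points $P,Q\in\cP$ of defect at most $T$ with isomorphic residue fields lie in the same orbit of $\Aut(C)$.
\end{Lemma}

\begin{proof}
Identify both residue fields with $K$, and write $\gamma=\gamma(P)=\gamma(Q)$. Let $a$ be the largest integer with $(a+3)\kappa<\nu$. Suppose that the products of elements of $H^0(\omega^a)|_P$ and $H^0(\omega^3)|_Q$ span $\omega^a|_P\otimes_K\omega^3|_Q$ over $\Q$. Then $M_P^{a}\otimes M_Q^{3}$ has $n$ independent vectors of norm $O(1)$, and \eqref{eq:minima} gives
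\[\gamma\le a\kappa h(P)+3\kappa h(Q)+O(1)\le\frac{(a+3)\kappa}{\nu}(\gamma+T)+O(1).\]
This bounds $\gamma$, $h(P)$ and $h(Q)$, so it happens for only finitely many pairs.

For the other pairs, some nonzero $\Q$-linear functional kills all the products. Put $A=\omega^{1-a}(P)$, a line bundle of degree $n+\kappa-a\kappa\le\frac92\kappa$. The residue pairing identifies $A|_P$ with the $\Q$-dual of $\omega^a|_P$. By Serre duality, the annihilator of $H^0(\omega^a)|_P$ is $H^0(A)|_P$. Our functional is therefore a $K$-linear isomorphism $\omega^3|_Q\to A|_P$ carrying $H^0(\omega^3)|_Q$ into $H^0(A)|_P$.

Embed $C$ in $\P^N$ by a basis of $H^0(\omega^3)$. We have found $s_0,\dots,s_N\in H^0(A)$ with $(s_0(P):\dots:s_N(P))=Q$. The embedded curve has degree $6g-6\ge2g+2$, so it is cut out by quadrics \cite{SD}. Substituting the $s_i$ into one of these quadrics gives a section of $A^2$ vanishing on $P$. Since $\deg A^2\le9\kappa<n$, that section is zero. Hence $(s_0:\dots:s_N)$ defines a morphism $C\to C$ over $\Q$ taking $P$ to $Q$. It is nonconstant because $Q$ is not rational, and it is an automorphism because $g\ge2$.
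\end{proof}

\subsection{The asymptotic formula}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cP(X)=\{P\in\cP:D_P\le X\}$. Applying Lemma \ref{lem:truncate} to finitely many $L$ at a time gives
\[\liminf_{X\to\infty}X^{-\alpha}\#\cP(X)\ge\sum_Lc(L)>0.\]
For the upper bound, fix $T\geq1$. The points of defect at most $T$ lie in a finite set $\mathcal F_T$ of linear systems, and satisfy $D_P=D_Z(P)$ for a suitable $Z$. By Lemma \ref{lem:truncate} and Corollary \ref{cor:tail},
\[\limsup_{X\to\infty}X^{-\alpha}\#\cP(X)\le\sum_{L\in\mathcal F_T}c_Z(L)+O(e^{-\eta T}).\]
The right side is finite, so $\sum_Lc(L)$ is finite. Letting $T\to\infty$, we obtain
\[\#\cP(X)\sim\sum_Lc(L)\,X^\alpha.\]
The same decomposition shows that all but $o(X^\alpha)$ points of $\cP(X)$ have Galois group $S_n$.

The finite group $\Aut(C)$ acts on $\cP(X)$. A field with group $S_n$ has no nontrivial automorphism. So if $\sigma\ne1$ stabilizes a point with that group, the point lies in the finite fixed locus of $\sigma$. Hence there are $(c_{n,C}+o(1))X^\alpha$ orbits, and all but $o(X^\alpha)$ of them have group $S_n$.

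The orbits map onto the set of fields counted by $N_{n,C}(X)$. By Lemma \ref{lem:rigid} and Corollary \ref{cor:tail}, this map is injective once $O(e^{-\eta T}X^\alpha)+O_T(1)$ orbits are removed. Letting $X\to\infty$ and then $T\to\infty$ proves the theorem.
\end{proof}

\begin{Example}
The running example of \cite{BK} is $C\colon y^3=x^4+1$, which has genus $3$ and index $1$. Under (V), Theorem \ref{thm:main} gives $N_{n,C}(X)\sim c_{n,C}X^{(n-2)/(2n+4)}$ for every $n\ge37$. For $n=561$ the exponent is $559/1126\approx0.4964$, while the lower bound in \cite{BK} has exponent about $0.1110$.
\end{Example}

\subsection{The unconditional bound for $n$ sufficiently large}
Without (V) we do not know that most points of a linear system have small defect, so we need a substitute for Lemma \ref{lem:rigid}. The analogue of the next proposition for $\P^1$ is proved in \cite{Smallest}. Our first step adapts Couveignes' method \cite{Couveignes} of describing a field by small interpolating polynomials.

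We use two known results. The first is the relative Siegel lemma \cite[Theorem 2.9.19]{BG}: a linear form in $N>n$ variables over a field $K$ of degree $n$, of height at most $\mathcal H$ relative to $K$, has a nonzero zero in $\Z^N$ of size $O_N(\mathcal H^{1/(N-n)})$. The second is a uniform Hilbert irreducibility theorem \cite[\S1.3]{CDHNV}: an irreducible $R\in\Z[s_1,\dots,s_\ell,t]$ of bounded degree and height $B^{O(1)}$, with $\deg_tR\ge1$, becomes reducible at $O(B^{\ell-1/2+\epsilon})$ integer vectors $s$ of size at most $B$.

\begin{Proposition}\label{prop:generic}
Let $x,y,d,n$ be as in Theorem \ref{thm:lower}, and fix $L$. For all but $o(B^\ell)$ points $P\in\cP\cap|L|$ with $H(P)\le B$, every $Q\in\cP$ with $H(Q)\le B$ and the same residue field lies in the $\Aut(C)$-orbit of $P$.
\end{Proposition}

\begin{proof}
Put $a=8(d+1)$ and $B_1=B^{a/8}$, so that $n\ge(a+1)^6$. We may assume that the residue field $K$ of $P$ has group $S_n$. As $n>d$, it is generated by $\xi=x(P)$. Let $\zeta$ be $x(Q)$ or $y(Q)$. For large $B$, both $\xi$ and $\zeta$ have height at most $B_1$ relative to $K$. We show that, after discarding $o(B^\ell)$ points $P$, every $\zeta\in K$ of this height is the value at $P$ of a function in $\Q(C)$ of degree at most $ad$.

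\subsubsection*{Step 1: a relation of small degree}
Suppose that $N=(u+1)(v+1)\ge2n$. By Siegel's lemma, $(\xi,\zeta)$ is a zero of a nonzero integer polynomial of bidegree at most $(u,v)$ with coefficients $O(B_1^{(u+v)/(N-n)})$. There are $O(B_1^{2(u+v)})$ such polynomials.

Take $u=v=\lfloor\sqrt{2n}\rfloor$, and let $G$ be an irreducible factor that vanishes at $(\xi,\zeta)$. There are $O(B_1^{6\sqrt n})$ possibilities for $G$. If $G$ has degree greater than $a$ in one variable, apply Siegel's lemma again, with degree $a$ in that variable and $\lfloor2n/a\rfloor$ in the other. The new polynomial is coprime to $G$, so the two together determine $\xi$, and hence $P$, up to $O(1)$ choices. The number of points $P$ arising in this way is
\[\ll B_1^{6\sqrt n+4n/a+2a}\le B^{n/2+a\sqrt n}=o(B^\ell),\]
since $g\le d^2$. We discard them, so that $G$ has bidegree at most $(a,a)$.

\subsubsection*{Step 2: there are few such relations}
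Since $n>2a^2$, B\'ezout's theorem shows that $G$ is, up to a scalar, the only polynomial of at most its bidegree that vanishes at all conjugates of $(\xi,\zeta)$. Each of these linear conditions has absolute height at most $B_1^{2a/n}$. By Cramer's rule, $G$ has height $O(B_1^{2a(a+1)^2/n})$. So the number of possible $G$ is $O(B_1^{2a(a+1)^4/n})=O(B^{1/4})$.

\subsubsection*{Step 3: roots of one relation}
Fix $G$. It involves the second variable, because $\xi$ has degree $n>a$. Let $K'$ be the residue field of the generic divisor $P_s$, an extension of $\Q(s)=\Q(s_1,\dots,s_\ell)$ of degree $n$. It has group $S_n$ and is generated by $x$. It is also the function field of the vector bundle $\{(s,z):s(z)=0\}$ over $C$. Hence the separable polynomial $G(x,t)$ has the same roots in $K'$ as in $\Q(C)$.

Let $R(s,t)$ be $\Nm_{K'/\Q(s)}G(x,t-bx)$ with denominators cleared, where $b$ is a bounded integer chosen to make $R$ separable in $t$. Then $\Q(s)[t]/(R)\cong K'[t]/(G(x,t))$. So the roots of $G(x,t)$ in $K'$ correspond to the irreducible factors of $R$ of degree $n$ in $t$. Now specialize $s$ to the section defining $P$. Outside a hypersurface of bounded degree, the roots of $G(\xi,t)$ in $K$ correspond in the same way to the irreducible factors of degree $n$ of the specialized polynomial.

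By Hilbert irreducibility, the two numbers of roots agree for all but $O(B^{\ell-1/2+\epsilon})$ points $P$. By Step 2 we may discard these exceptions for all $G$ at once. A root $\phi\in\Q(C)$ of $G(x,t)$ has degree at most $ad$. Since $n>2ad$, distinct roots take distinct finite values at $P$. Thus $\zeta=\phi(P)$ for one of them, as claimed.

\medskip
We now have $x(Q)=\phi(P)$ and $y(Q)=\psi(P)$, with $\phi,\psi$ nonconstant of degree at most $ad$. The irreducible equation $\Phi(x,y)=0$ of $C$ has bidegree at most $(d,d)$. So $\Phi(\phi,\psi)$ has degree at most $2ad^2<n$, and it vanishes at $P$. It is therefore zero, and $(\phi,\psi)$ defines an automorphism $\sigma$ of $C$. At most $2d^2<n$ geometric points lie above singular points of the plane model, so $\sigma(P)=Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix a finite set $\mathcal F$ of line bundles of degree $n$ and a large $Z$. By Lemma \ref{lem:truncate}, their linear systems contain $(\sum_{L\in\mathcal F}c_Z(L)+o(1))X^\alpha$ points with group $S_n$ and $D_P\le D_Z(P)\le X$. These points have $H(P)\le B$ for some $B$ with $B^\ell\asymp X^\alpha$. By Proposition \ref{prop:generic}, after $o(X^\alpha)$ of them are removed, each field occurs at most $\#\Aut(C)$ times. Now let $Z\to\infty$, and let $\mathcal F$ exhaust the line bundles of degree $n$.
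\end{proof}

\section{Points of smaller degree}\label{sec:open}

We have not obtained the upper bound in Theorem \ref{thm:main} without (V), and we have not treated curves of genus at most $1$ or degrees $n\le18(g-1)$. Some condition linear in $g$ is necessary, since $\alpha$ is negative for $n<g-1$. The constant $18$, however, comes from the proofs: Lemma \ref{lem:rigid} uses $n>18(g-1)$ and the inequality \eqref{eq:room} uses $n>16(g-1)$, whereas the constant \eqref{eq:constant} is defined for all $n>2g$.

\begin{question}
Does the formula of Theorem \ref{thm:main} hold for every multiple $n>2g$ of the index of $C$?
\end{question}

\end{document}
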